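\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\mo}{\sf mo}
\DeclareMathOperator{\pf}{\sf pf}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{The Barcode of a Continuation via Strongly Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Lipi\'nski, Mrozek, and Slechta associated a zigzag filtration with every continuation of an isolated invariant set through combinatorial multivector fields. Their main theorem says that each bar of this filtration spans its whole length. We give a short, self-contained proof. Consecutive pairs in the filtration differ only by strongly connected components of the dynamics, and each component by which they differ is a single regular multivector. The five lemma then finishes the argument. No earlier result of combinatorial Conley theory is assumed. The same argument shows that every inclusion between index pairs for one isolated invariant set induces an isomorphism in homology.
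\end{abstract}

\section{Introduction}
\label{sec:intro}

Conley theory \cite{Co78} describes an isolated invariant set by a homological index that survives perturbation of the dynamical system. Multivector fields \cite{LKMW,Mr17}, which extend Forman's combinatorial vector fields \cite{Fo98}, bring this theory to finite complexes. There the index is the relative homology of an \emph{index pair} of subcomplexes, and its evolution can be recorded by zigzag persistence \cite{CdS10,DMS20}.

Dey, Lipi\'nski, Mrozek, and Slechta \cite{DLMS22} defined \emph{continuation} in this setting and converted each continuation into a zigzag filtration. Their main result \cite[Theorem 27]{DLMS22} states that no homology class is born or dies along this filtration, so that continuation is a special case of persistence. This point of view underlies the Conley--Morse persistence barcode \cite{DLS25} and its recent computation by matrix updates \cite{DHL26}.

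The proof in \cite{DLMS22}, which is the only one we know, has two stages. The first shows that all pairs in the filtration are index pairs. It passes through the auxiliary notion of an index pair in an isolating set, the push forward and intersection theorems of \cite[Theorems 15 and 10]{DMS20}, and a further theorem that identifies the invariant part of an intersection. The second stage factors each inclusion through two more index pairs. One of the three factors is an excision. The other two are handled by \cite[Lemma 5.10]{LKMW}, which gives the desired isomorphism for nested index pairs having one member in common. The homological work is done in that lemma and in the results that lead up to it.

We replace both stages, together with the results they cite, by one direct comparison. The dynamics is a directed graph on the simplices, and we filter all relative chain complexes by its strongly connected components. Every component is traced out by a periodic solution. For a component on which two consecutive pairs disagree, this solution cannot be essential, which forces the component to be one regular multivector. Hence, on each component, an inclusion is either the identity or a map between acyclic complexes. We neither factor the inclusions nor need to know that the intermediate pairs are index pairs. The only outside tools are the long exact homology sequence and the five lemma \cite[Section 2.1]{Ha02}.

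The ingredients have precedents. Strongly connected components give the minimal Morse decomposition in \cite{LKMW} and the finest block partition in \cite{DHL26,DLS25}. Filtering a chain complex by such a partition is standard in connection matrix theory \cite{DLMS23,HMS,MW}. Relative homology is computed from the difference of a pair in \cite{DHL26,Mr17,MW}. The principle that regular multivectors outside the invariant set contribute no homology is already behind the construction of the index in \cite{LKMW,Mr17}. Our contribution is to apply the filtration by components to the inclusions themselves, which makes the theory of auxiliary index pairs unnecessary.

Table \ref{tab:example} shows the argument in a small case. The complex $P$ consists of a triangle $abc$, an edge $bd$, and their faces. The six columns are the multivectors, and here they are also the components. With $E=\{a,d\}$, the pair $(P,E)$ is an index pair for the saddle $S=\{ab\}$. The rows are the four pairs that the filtration uses to connect $S$ with $(P,E)$, where $M=\{a,b,bd,d\}$ and $Q=M\cup\{ab\}$. The rows disagree only in the columns $\{b,bd\}$, $\{c,bc\}$, and $\{ac,abc\}$. These three multivectors are regular, so the one-dimensional class of the saddle persists through all four pairs.

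\begin{table}[htbp]
\centering
\begin{tabular}{l|cccccc}
 & $\{a\}$ & $\{d\}$ & $\{b,bd\}$ & $\{ab\}$ & $\{c,bc\}$ & $\{ac,abc\}$\\ \hline
$(\cl(S),\mo(S))$ & & & & $\bullet$ & & \\
$(Q,M)$ & & & & $\bullet$ & & \\
$(Q,E\cap M)$ & & & $\bullet$ & $\bullet$ & & \\
$(P,E)$ & & & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$
\end{tabular}
\caption{In the row of a pair $(X,Y)$, dots mark the components that make up $X\setminus Y$.}
\label{tab:example}
\end{table}

\section{Combinatorial Dynamical Systems}
\label{sec:prelim}

We first fix terminology, following \cite{DLMS22,LKMW}. Let $K$ be a finite simplicial complex with face relation $\leq$. Homology is simplicial, with coefficients in an arbitrary fixed field. For $A\subseteq K$, the \emph{closure} $\cl(A)$ consists of all faces of simplices of $A$, and the \emph{mouth} is $\mo(A):=\cl(A)\setminus A$. We call $A$ \emph{closed} if $A=\cl(A)$, and \emph{convex} if $\sigma\leq\mu\leq\tau$ with $\sigma,\tau\in A$ implies $\mu\in A$. Convexity says precisely that $\mo(A)$ is closed.

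A \emph{multivector field} $\cV$ partitions $K$ into nonempty convex sets, its \emph{multivectors}. We write $[\sigma]_\cV$ for the one containing $\sigma$. A multivector $V$ is \emph{regular} if $H_k(\cl(V),\mo(V))=0$ for all $k$. The dynamics is given by
\[
F_\cV(\sigma):=\cl(\sigma)\cup[\sigma]_\cV,
\qquad
F_\cV(A):=\bigcup_{\sigma\in A}F_\cV(\sigma).
\]
A \emph{step} leads from $\sigma$ to any element of $F_\cV(\sigma)$, including $\sigma$ itself. A sequence of simplices joined by steps is a \emph{path} if it is finite and nonempty, and a \emph{solution} if it is indexed by $\mathbb{Z}$. The \emph{tails} of a solution $\rho$ are the sets $\{\rho(i)\mid i\geq j\}$ and $\{\rho(i)\mid i\leq j\}$ for $j\in\mathbb{Z}$.

\begin{definition}[Essential Solution, Invariant Part]
A solution is \emph{essential} if none of its tails is contained in a single regular multivector. The \emph{invariant part} $\inv_\cV(A)$ is the union of the images of all essential solutions that lie in $A$.
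\end{definition}

This is the usual requirement that a solution leave each regular multivector it visits, both forward and backward in time. A set $S=\inv_\cV(S)$ is an \emph{isolated invariant set} if, for some closed $N\supseteq F_\cV(S)$, all paths in $N$ from $S$ to $S$ stay in $S$.

Now let $N\subseteq K$ be any set. The \emph{components} of $N$ are its strongly connected components: two simplices belong to the same one if each can be reached from the other by a path in $N$. A subset $A\subseteq N$ is \emph{forward invariant in $N$} if $F_\cV(A)\cap N\subseteq A$. For $A\subseteq N$, the \emph{push forward} $\pf_\cV(A,N)$ consists of the simplices reachable from $A$ by a path in $N$. It is the smallest forward invariant subset of $N$ containing $A$. Three facts are immediate from these definitions.
\begin{enumerate}
\item[(G1)] A forward invariant subset of $N$ is a union of components of $N$. It is closed if $N$ is closed.
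\item[(G2)] The components can be listed so that no step leads from a component to a later one, because reachability partially orders them.
\item[(G3)] Each component is the image of a periodic solution, obtained by repeating a closed path through all of its simplices.
\end{enumerate}

\section{Continuation via Components}
\label{sec:main}

In this section, we recall the filtration of \cite{DLMS22}, prove two lemmas on components, and use them to compute its barcode.

\subsection{Index Pairs and the Filtration of a Continuation}

A \emph{closed pair} $(X,Y)$ consists of closed sets $Y\subseteq X$. We call $X\setminus Y$ its \emph{difference}.

\begin{definition}[Index Pair]
\label{def:index-pair}
An \emph{index pair} for an isolated invariant set $S$ under $\cV$ is a closed pair $(P,E)$ such that
\begin{enumerate}
\item\label{it:exit} $F_\cV(P\setminus E)\subseteq P$,
\item\label{it:forward} $F_\cV(E)\cap P\subseteq E$, that is, $E$ is forward invariant in $P$,
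\item\label{it:inv} $\inv_\cV(P\setminus E)=S$.
\end{enumerate}
\end{definition}

\begin{definition}[Continuation]
For $1\leq i\leq n+1$, let $S_i$ be an isolated invariant set under a multivector field $\cV_i$ on $K$. We call $\{(P_i,E_i)\}_{i=1}^n$ a \emph{connecting sequence of index pairs}, and say that $S_1$ \emph{continues} to $S_{n+1}$, if each $(P_i,E_i)$ is an index pair for $S_i$ under $\cV_i$ and for $S_{i+1}$ under $\cV_{i+1}$.
\end{definition}

Given an index pair $(P,E)$ for $S$ under $\cV$, put
\[
Q:=\pf_\cV(\cl(S),P),\qquad M:=\pf_\cV(\mo(S),P).
\]
Since $P\cap Q=Q$, the basic zigzag of \cite[Section 5.2]{DLMS22} reads
\begin{equation}
(\cl(S),\mo(S))\subseteq(Q,M)\supseteq(Q,E\cap M)\subseteq(P,E).
\label{eqn:basic}
\end{equation}
In a connecting sequence, $S_i$ has the two index pairs $(P_{i-1},E_{i-1})$ and $(P_i,E_i)$ under $\cV_i$, for $2\leq i\leq n$. Each is joined to $(\cl(S_i),\mo(S_i))$ by a copy of \eqref{eqn:basic}. Writing $\leftrightsquigarrow$ for such a copy, read in either direction, we obtain the zigzag filtration
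\begin{equation}
(P_1,E_1)\leftrightsquigarrow(\cl(S_2),\mo(S_2))\leftrightsquigarrow(P_2,E_2)\leftrightsquigarrow\cdots\leftrightsquigarrow(P_n,E_n).
\label{eqn:whole}
\end{equation}
The $k$-dimensional \emph{barcode} of the connecting sequence lists the interval summands of the zigzag module obtained by applying $H_k$ to \eqref{eqn:whole}; see \cite{CdS10}. As in \cite{DLMS22}, a bar that runs from $(P_1,E_1)$ to $(P_n,E_n)$ is denoted by $[1,n]$.

\subsection{Comparing Pairs Component by Component}

The relative chain complex of a closed pair with difference $B$ has the simplices of $B$ as a basis. Its boundary operator is the simplicial one with all terms outside $B$ deleted. Thus it depends only on $B$, and we denote it by $C(B)$. In particular, a multivector $V$ is regular exactly when $C(V)$ is \emph{acyclic}, meaning that all of its homology vanishes.

\begin{lemma}
\label{lem:compare}
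Let $(X,Y)\subseteq(X',Y')$ be closed pairs whose differences $B$ and $B'$ are unions of components of a set $N\subseteq K$. Suppose that every component lying in exactly one of $B$ and $B'$ is a regular multivector. Then the inclusion induces an isomorphism in homology.
\end{lemma}
\begin{proof}
The induced chain map $f:C(B)\to C(B')$ sends $\sigma\in B$ to $\sigma$ if $\sigma\in B'$, and to $0$ otherwise. List the components of $N$ as $D_1,\ldots,D_r$ according to (G2). Let $C_j\subseteq C(B)$ and $C'_j\subseteq C(B')$ be spanned by the basis simplices that lie in $D_1\cup\cdots\cup D_j$. These are subcomplexes, because passing to a face is a step, and $f(C_j)\subseteq C'_j$.

The quotient $C_j/C_{j-1}$ is $C(D_j)$ if $D_j\subseteq B$ and is zero otherwise. The same holds for $C'_j/C'_{j-1}$ and $B'$. If $D_j$ lies in both $B$ and $B'$, then $f$ induces the identity between these quotients. If not, both quotients are acyclic. In either case, the map of quotients is an isomorphism in homology. Start from $C_0=C'_0=0$ and apply the five lemma to the long exact sequences of $(C_j,C_{j-1})$ and $(C'_j,C'_{j-1})$. By induction, $f:C_j\to C'_j$ is an isomorphism in homology for every $j$, including $j=r$.
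\end{proof}

The next lemma supplies the regular multivectors.

\begin{lemma}
\label{lem:regular}
Let $(P,E)$ be an index pair for $S$, and let $P\setminus E\subseteq N\subseteq K$. Every component $D$ of $N$ that lies in $(P\setminus E)\setminus S$ is a regular multivector.
\end{lemma}
\begin{proof}
By (G3), there is a solution all of whose tails equal $D$. It lies in $P\setminus E$ but not in $S$, so it is not essential. Hence $D\subseteq V$ for some regular multivector $V$. Condition \ref{it:exit} of Definition \ref{def:index-pair} gives $V\subseteq P$. If $V$ met $E$, condition \ref{it:forward} would give $D\subseteq E$, which is false. Thus $V\subseteq P\setminus E\subseteq N$. Any two simplices of $V$ are one step apart, so $V$ lies in a single component of $N$, and $D=V$.
\end{proof}

\subsection{From Components to the Barcode}

It remains to identify the differences in \eqref{eqn:basic}. The proof below is the standard splicing argument; compare \cite[Proposition 5.2]{LKMW} and \cite[Propositions 12--14]{DMS20}.

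\begin{proposition}
\label{prop:differences}
The four pairs in \eqref{eqn:basic} are closed pairs with differences $S$, $S$, $Q\setminus E$, and $P\setminus E$. Each of these differences $B$ is a union of components of $P$ and satisfies $S\subseteq B\subseteq P\setminus E$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}
\text{every path in $P$ from $S$ to $S$ lies in $S$.}
\label{eqn:splice}
\end{equation}
Such a path avoids $E$, since it ends outside this forward invariant set. Choose essential solutions in $P\setminus E$ through its first and last simplices. Extend the path by the past of the former and the future of the latter. The result is an essential solution in $P\setminus E$, so it lies in $S$.

Next, we show that $Q$ is the disjoint union of $S$ and $M$. Every simplex of $M$ ends a path in $P$ that starts in $S$ and passes through $\mo(S)$. Hence $M\cap S=\emptyset$ by \eqref{eqn:splice}. If $\sigma\in S$ and $\tau\in[\sigma]_\cV$, then $\sigma,\tau,\sigma$ is a path in $P$ by condition \ref{it:exit}, so $\tau\in S$ by \eqref{eqn:splice}. Therefore $F_\cV(S)=\cl(S)\subseteq S\cup M$. It follows that the subset $S\cup M$ of $Q$ is forward invariant in $P$ and contains $\cl(S)$, so it equals $Q$.

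Consequently, $Q\setminus M=S$ and $Q\setminus(E\cap M)=(Q\setminus E)\cup S=Q\setminus E$. This gives the four differences, all of which lie between $S$ and $P\setminus E$. By (G1), the sets $P$, $E$, $Q$, and $M$ are closed and are unions of components of $P$. Hence the differences are unions of components, and $E\cap M$ and $\mo(S)=\cl(S)\cap M$ are closed.
\end{proof}

We can now prove the main theorem of \cite{DLMS22}.

\begin{theorem}
\label{thm:barcode}
All three inclusions in \eqref{eqn:basic} induce isomorphisms in homology. Consequently, if $\{(P_i,E_i)\}_{i=1}^n$ is a connecting sequence of index pairs, $k\geq0$, and $m=\dim H_k(P_1,E_1)$, then the $k$-dimensional barcode consists of exactly $m$ bars, each equal to $[1,n]$.
\end{theorem}
\begin{proof}
Take two consecutive pairs in \eqref{eqn:basic}. By Proposition \ref{prop:differences}, their differences are unions of components of $P$, and a component that lies in only one of them is contained in $(P\setminus E)\setminus S$. By Lemma \ref{lem:regular}, such a component is a regular multivector. Lemma \ref{lem:compare}, with $N=P$, gives the isomorphism.

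Thus every arrow in \eqref{eqn:whole} induces an isomorphism on $H_k$. Transporting a basis of $H_k(P_1,E_1)$ along these maps and their inverses splits the zigzag module into $m$ interval summands, each supported on the whole filtration.
\end{proof}

\section{Consequences for Index Pairs}
\label{sec:consequences}

The proof of the main theorem is complete. It also shows that $H_k(P,E)\cong H_k(\cl(S),\mo(S))$ for every index pair $(P,E)$ for $S$, so it reproves that the Conley index is well defined \cite[Theorem 5.16]{LKMW}. In this section, we recover the conclusions of the two stages of the proof in \cite{DLMS22}, which are of independent interest. The first says that the filtration involves no invariant sets other than the given ones.

\begin{proposition}
Each of the four pairs in \eqref{eqn:basic} is an index pair for $S$.
\end{proposition}
\begin{proof}
Let $(X,Y)$ be one of them, with difference $B$. By Proposition \ref{prop:differences}, we have $S\subseteq B\subseteq P\setminus E$, and taking invariant parts gives $\inv_\cV(B)=S$. For $\sigma\in B$, the multivector $[\sigma]_\cV$ lies in $P$, hence in the component of $P$ containing $\sigma$, hence in $B$. So $F_\cV(B)=\cl(B)\subseteq X$. Finally, $Y$ is closed and no multivector meets both $Y$ and $B$. Thus $F_\cV(Y)$ misses $B$, that is, $F_\cV(Y)\cap X\subseteq Y$.
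\end{proof}

The second is \cite[Theorem 26]{DLMS22}, which contains the simplicial case of \cite[Lemma 5.10]{LKMW}. It follows from our two lemmas with a different choice of $N$.

\begin{theorem}
Every inclusion $(P,E)\subseteq(P',E')$ of index pairs for $S$ under $\cV$ induces an isomorphism in homology.
\end{theorem}
\begin{proof}
Put $B:=P\setminus E$, $B':=P'\setminus E'$, and $N:=B\cup B'$. Since $E\subseteq E'$ and $N\subseteq P'$, we have
\[
B=N\cap P,\qquad N\setminus B'=N\cap E'.
\]
Both sets are forward invariant in $N$, the first by condition \ref{it:exit} for $(P,E)$ and the second by condition \ref{it:forward} for $(P',E')$. By (G1), $B$ and $B'$ are unions of components of $N$. A component that lies in only one of them misses $S\subseteq B\cap B'$. It is therefore a regular multivector, by Lemma \ref{lem:regular} applied to the corresponding index pair. Now apply Lemma \ref{lem:compare}.
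\end{proof}

\section{Conclusion}

A continuation has a full barcode because consecutive pairs in its filtration differ only by acyclic components. Field coefficients were needed only to speak of barcodes. The isomorphisms hold over any coefficient ring, provided that regularity is defined over the same ring.

When continuation fails, the filtrations of \cite{DLMS22} compare pairs that belong to different invariant sets, and bars can begin or end. It would be interesting to know whether a filtration by components can locate these events and shorten the analysis of the Conley--Morse persistence barcode \cite{DLS25}.

\begin{thebibliography}{99}

\bibitem{CdS10}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Found. Comput. Math.}, 10:367--405, 2010.

\bibitem{Co78}
C.~Conley.
\emph{Isolated Invariant Sets and the Morse Index}.
CBMS Regional Conference Series in Mathematics 38, AMS, 1978.

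\bibitem{DHL26}
T.~K. Dey, A.~Haas, and M.~Lipi\'nski.
Computing Conley-Morse persistence barcode efficiently by updating matrix decompositions.
arXiv:2608.06507, 2026.

\bibitem{DLMS22}
T.~K. Dey, M.~Lipi\'nski, M.~Mrozek, and R.~Slechta.
Tracking dynamical features via continuation and persistence.
arXiv:2203.05727, 2022. Result numbers refer to the arXiv version.

\bibitem{DLMS23}
T.~K. Dey, M.~Lipi\'nski, M.~Mrozek, and R.~Slechta.
Computing connection matrices via persistence-like reductions.
arXiv:2303.02549, 2023.

\bibitem{DLS25}
T.~K. Dey, M.~Lipi\'nski, and M.~Soriano-Trigueros.
Conley-Morse persistence barcode: a homological signature of combinatorial bifurcations.
arXiv:2504.17105, 2025.

\bibitem{DMS20}
T.~K. Dey, M.~Mrozek, and R.~Slechta.
Persistence of the Conley index in combinatorial dynamical systems.
arXiv:2003.05579, 2020.

\bibitem{Fo98}
R.~Forman.
Combinatorial vector fields and dynamical systems.
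\emph{Math. Z.}, 228:629--681, 1998.

\bibitem{HMS}
S.~Harker, K.~Mischaikow, and K.~Spendlove.
A computational framework for connection matrix theory.
arXiv:1810.04552, 2018.

\bibitem{Ha02}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{LKMW}
M.~Lipi\'nski, J.~Kubica, M.~Mrozek, and T.~Wanner.
Conley-Morse-Forman theory for generalized combinatorial multivector fields on finite topological spaces.
arXiv:1911.12698, 2019.

\bibitem{Mr17}
M.~Mrozek.
Conley--Morse--Forman theory for combinatorial multivector fields on Lefschetz complexes.
\emph{Found. Comput. Math.}, 17:1585--1633, 2017.

\bibitem{MW}
M.~Mrozek and T.~Wanner.
Connection matrices in combinatorial topological dynamics.
arXiv:2103.04269, 2021.

\end{thebibliography}

\end{document}
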